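# Exact quantum states for the Bianchi type IX model with negative cosmological constant beyond the Chern-Simons solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chern-Simons functional generates five exact states of the diagonal Bianchi type IX model with cosmological constant $\Lambda<0$, and just one of them is normalizable on the caustic in minisuperspace. We determine *all* solutions of the same Wheeler-DeWitt equation which share the regularity of these states. They form an infinite dimensional space, are given by everywhere convergent series, and have an explicit Klein-Gordon product. Three of the new states are elementary, which raises the number of states in closed form from five to eight. Among the combinations of these eight, those normalizable on both branches of the caustic form a space of dimension exactly *four*. We prove that for $\hbar\to0$ all of them concentrate exponentially at the same three points, however the coefficients are tuned. These are the points known not to evolve into a Lorentzian Universe.

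## I. INTRODUCTION

The exponential of the Chern-Simons functional is the best known solution of the constraints of quantum gravity with a cosmological constant [1]. Graham and Paternoga transformed its diagonal Bianchi IX reduction to metric variables, for $\Lambda>0$ in [2] and for $\Lambda<0$ in [3]. We refer to these papers as [I] and [II]. In both cases inequivalent integration contours give five independent states. For $\Lambda<0$ the Lorentzian regime is enclosed by a caustic with two branches. Combining asymptotic and numerical results, [II] found a single state which is square-integrable on the caustic. Its semi-classical maxima lie at three points where the Lorentzian evolution has zero duration. This was taken as evidence against $\Lambda<0$, within the five dimensional space considered.

The construction was later extended to non-diagonal [4] and inhomogeneous [5] geometries, and the choice of contours has been revisited with Picard-Lefschetz theory [6]. All this concerns the Chern-Simons state itself. Other exact solutions are known for the biaxial truncation [7] and for $\Lambda=0$ [8,9], where there are also infinite families of asymptotic series [10]. For the triaxial model with $\Lambda\ne0$, Berkowitz [9] obtained further wavefunctions to leading order in $\hbar$. As far as we know, the five states of [I] and [II] have remained the only explicit exact ones.

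Three questions therefore arise. Which other solutions are as regular as these five? Is the normalizable state still unique among them? If not, can superpositions select different initial conditions?

In section II we construct all regular states and identify three elementary ones. In section III we derive an exact criterion for normalizability and determine the semi-classical limit. Section IV summarizes the results. Appendix A proves two inequalities, appendix B evaluates the Klein-Gordon product, and appendix C gives a new state of the non-diagonal model.

## II. QUANTUM STATES GENERATED BY DATA ON THE AXES OF MINISUPERSPACE

We keep the factor-ordering of [I] and [II]. Let $a=2e^\alpha$ be the mean scale factor, $\beta_{1,2}=\beta_+\pm\sqrt3\beta_-$ and $\beta_3=-2\beta_+$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Put

$$
\sigma_i=\frac{\pi a^2}{\hbar}e^{-\beta_i},\qquad \lambda=\frac{\hbar\Lambda}{6\pi},\qquad \varphi=\frac12\sum_i\frac{\sigma_j\sigma_k}{\sigma_i},\qquad \Psi=e^{-\varphi}\psi . \tag{2.1}
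$$

Minisuperspace is the octant $\sigma_i>0$. With $\partial_i=\partial/\partial\sigma_i$, the Wheeler-DeWitt equation is eq. (2.23) of [I],

$$
\sum_i\sigma_j\sigma_k\,Q_i\,\psi=0,\qquad Q_i=\partial_j\partial_k-\partial_i+\frac\lambda2\sigma_i . \tag{2.2}
$$

The Chern-Simons states solve the stronger system $Q_1\psi=Q_2\psi=Q_3\psi=0$. As we shall see, their $\psi$ is an entire function of the $\sigma_i$. We call any solution of (2.2) with this property *regular*.

### A. The complete set of regular states

Insert $\psi=\sum_n d_n\,\sigma^n/n!$ into (2.2), with multi-indices $n=(n_1,n_2,n_3)$ and unit vectors $e_i$. Comparing coefficients gives

$$
(n_1n_2+n_2n_3+n_3n_1)\,d_n=\sum_i n_jn_k\,d_{n+e_i-e_j-e_k}-\frac{3\lambda}{2}\,n_1n_2n_3\,d_{n-(1,1,1)} . \tag{2.3}
$$

If $n$ lies on a coordinate axis, both sides vanish identically. Otherwise (2.3) expresses $d_n$ through coefficients of lower degree $N=n_1+n_2+n_3$. The free data are thus the restrictions of $\psi$ to the axes,

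$$
f_i(\sigma)=\psi(\sigma e_i),\qquad f_1(0)=f_2(0)=f_3(0).
$$

Each $d_n$ is a finite combination of their Taylor coefficients.

To prove convergence, let the $f_i$ be entire. Let $D_N$ be the largest $|d_n|$ of degree $N$, and $F_N=\max_i|f_i^{(N)}(0)|$. After division by $\sum n_jn_k$, the first term on the right of (2.3) is a weighted mean. In the second we use $n_1n_2n_3/\sum n_jn_k\le N/9$. For any $s>0$ and $N\ge3$, the numbers $v_N=D_Ns^N/N!$ then obey

$$
v_N\le\max\left\{\frac{F_Ns^N}{N!},\ \ \frac sN\,v_{N-1}+\frac{|\lambda|s^3}{6(N-1)(N-2)}\,v_{N-3}\right\}. \tag{2.4}
$$

The first entry is bounded, and the two coefficients in the second tend to zero. Hence $v_N$ is bounded. The terms of degree $N$ in $\psi$ have total modulus at most $v_N(\sum_i|\sigma_i|/s)^N$, and $s$ is arbitrary. We have shown:

**Result 1.** *For every $\Lambda$, any three entire functions $f_i$ with a common value at the origin are the axis data of exactly one regular state. It is given by (2.3), and every regular state arises in this way.*

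From now on $\Lambda<0$, and we write

$$
\nu=-\frac1\lambda,\qquad q_i=\frac{\sigma_i}{2\nu},\qquad \rho_i=\sqrt{q_j^2+q_k^2},\qquad S=\sum_i\frac{q_jq_k}{q_i}.
$$

The $q_i$ are the variables $-\kappa_i$ of [II] and do not contain $\hbar$. We have $\varphi=\nu S$ and

$$
S=\frac{q_i\rho_i^2}{q_jq_k}+\frac{q_jq_k}{q_i}\ \ge\ 2\rho_i . \tag{2.5}
$$

All weights in (2.3) are now non-negative. If the $f_i$ have non-negative Taylor coefficients, so has $\psi$. Suppose such an $f_i$ contains the term $c\,\sigma^m$. Keeping only the last term of (2.3) along $n=me_i+l(1,1,1)$, $l=1,2,\dots$, gives

$$
\psi\ \ge\ c\,\sigma_i^m\ {}_0F_1\!\left(;1+\tfrac{2m}3;\,4\nu^2q_1q_2q_3\right). \tag{2.6}
$$

### B. Eight states in closed form

If $\psi$ depends on $\sigma_i$ alone, (2.2) reduces to $\partial_i\psi=\frac32\lambda\sigma_i\psi$. This gives three elementary solutions,

$$
Z_i=e^{-3\nu q_i^2},\qquad\text{that is}\qquad \Psi=\exp\left[-\frac{\pi a^2}{2\hbar}\sum_l e^{2\beta_l}+\frac{\pi\Lambda a^4}{8\hbar}\,e^{-2\beta_i}\right]. \tag{2.7}
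$$

As a classical action the exponent is not new. It belongs to the Kähler-Einstein metrics of Dancer and Strachan [11,12], and actions of this kind were used at leading order, in other orderings, in [9]. A formal analogue in the loop representation is the exponential of the Gauss linking number [13]. The point here is that (2.7) is *exact* in the very ordering which admits the Chern-Simons states, so that the two kinds can be superposed.

We also need a basis of Chern-Simons states which is easy to estimate. We use the integrand of [I], eq. (4.15), whose exponent is $\nu E_i$ with

$$
E_i(z)=z^2+2q_iz+\frac{\rho_i^2+2zq_jq_k}{z^2-1}.
$$

With $z=x+\mathrm it$ define

$$
W=\int_{-\infty}^{\infty}\frac{e^{\nu E_3}\,dt}{\sqrt{1-z^2}}\quad(|x|<1),\qquad
L_i=\int_{-\infty}^{\infty}\frac{e^{\nu E_i}\,dt}{\sqrt{z^2-1}}\quad(x<-1),\qquad
R=\oint_{|z|=2}\frac{dz}{2\pi\mathrm i}\,\frac{e^{\nu E_3}}{\sqrt{z^2-1}} . \tag{2.8}
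$$

In $W$ and $L_i$ the roots are positive at $t=0$. In $R$ the root behaves like $z$ at infinity. The integrals are entire in the $\sigma_i$ and independent of $x$ in the stated ranges. An integrand containing $E_i$ is annihilated by $Q_j$ and $Q_k$, while $Q_i$ acts on it as $-(2\nu)^{-1}\partial_z$. So all five functions solve the Chern-Simons system.

This system has at most five independent entire solutions. Indeed, $Q_i\psi=0$ fixes every mixed Taylor coefficient in terms of lower ones. The equations $(\partial_iQ_i-\partial_jQ_j)\psi=0$ say that $(\partial_i^2+\sigma_i\partial_i/2\nu)\psi$ does not depend on $i$. They fix the pure coefficients of degree $\ge3$ and make those of degree 2 equal. Only $\psi(0)$, the $\partial_i\psi(0)$ and the common value of $\partial_i^2\psi(0)$ remain free.

It follows that a solution with vanishing gradient at the origin is symmetric in the $\sigma_i$. By parity in $z$ this applies to $W$ and $R$. For $L_i$, the substitution $\zeta=z^2$ leads to Hankel's integral and gives

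$$
\partial_lL_i(0)=-\delta_{il}\sqrt{\pi/\nu}\;e^\nu . \tag{2.9}
$$

Next we bound the states on all of minisuperspace. For $x=0$ we have $\Re E_3\le-t^2$. For $x<-1$ we have $|z^2-1|\ge x^2-1$ and $\Re[z/(z^2-1)]<0$. Choosing $x^2=1+\rho_i+1/\nu$ in $L_i$, we obtain

$$
|W|\le\sqrt{\pi/\nu},\qquad |L_i|\le e\sqrt\pi\,\exp\left[\nu\left(1+2\rho_i-2q_i\sqrt{1+\rho_i}\right)\right]. \tag{2.10}
$$

By (2.5), the seven wavefunctions $\Psi$ belonging to $W$, $L_i$, $Z_i$ are bounded. In contrast, the Laurent expansion of the integrand of $R$ has only non-negative coefficients. Thus $R$ obeys (2.6) with $m=0$ and is unbounded. Together with $W(0)>0$ and (2.9), this shows that (2.8) is a basis of the space found in [II].

Finally,

$$
Q_3\sum_ic_iZ_i=q_3\,(2c_3Z_3-c_1Z_1-c_2Z_2)
$$

vanishes only if all $c_i=0$. Consequently:

**Result 2.** *The functions $W,R,L_i,Z_i$ span an eight dimensional space $\mathcal V$ of exact regular states. No non-trivial combination of the $Z_i$ is a Chern-Simons state.*

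## III. BEHAVIOR ON THE CAUSTIC

As in [II], we read $|\Psi|^2$ on the caustic as an initial value distribution, with the measure $d\mu=d\beta_+d\beta_-$ on each branch. The caustic is defined by the Chern-Simons saddle-points, and we test all states on this same surface.

### A. Normalizable states

With $b_i=-\mathcal A_i$, the saddle-point equations (4.4) of [I] and the condition for a degenerate saddle-point read

$$
q_i=b_i+b_jb_k,\qquad b_1^2+b_2^2+b_3^2=1+2b_1b_2b_3 . \tag{3.1}
$$

The second equation is equivalent to $(b_i-b_jb_k)^2=(1-b_j^2)(1-b_k^2)$. So either all $|b_i|\le1$ or all $|b_i|\ge1$. In the latter case $b_1b_2b_3>0$, and the identities

$$
q_i\pm q_j=(b_i\pm b_j)(1\pm b_k) \tag{3.2}
$$

exclude two negative $b_i$. The two branches are therefore

$$
b_i=\cos t_i\ \ \text{(lower)},\qquad b_i=\cosh t_i\ \ \text{(upper)},\qquad t_1+t_2+t_3=0,
$$

restricted to $q_i>0$.

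On the upper branch all $q_i\ge2$, and their maximum $q_{\max}$ grows exponentially with $|t|$. The $t$-derivatives of $\ln q_i$ are bounded, so $d\mu\le C\,d^2t$. Moreover

$$
S\ge2q_{\max}\ge4,\qquad q_i\sqrt{1+\rho_i}\ge\sqrt{q_{\max}} . \tag{3.3}
$$

By (2.5) and (2.10), the states $W$, $L_i$, $Z_i$ are normalizable on this branch.

Now let $t_1,t_2\to\infty$ and put $T=t_1+t_2$. Then

$$
q_1\sim\tfrac14e^{T+t_2},\qquad q_2\sim\tfrac14e^{T+t_1},\qquad q_3\sim\tfrac34e^T,
$$

and $d\mu/d^2t$ tends to a positive constant. The logarithm of the bound (2.6) grows like $4\nu\sqrt{q_1q_2q_3}\sim\frac{\sqrt3}2\nu e^{2T}$, whereas $\varphi\sim\frac1{12}\nu e^{2T}$. Hence no element of $\mathcal V$ containing $R$ is normalizable.

The lower branch is bounded in $q$-space. By (3.1) and (3.2), two of the $q_i$ vanish on its closure only at the three *corners* $C_i$, where $q=b=e_i$. Away from the corners $d\mu\le Cq_{\min}^{-2}\,d^2t$ and $S\ge c/q_{\min}$. Any positive power of $e^{-S}$ is therefore integrable there.

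To examine $C_3$ put $t_{1,2}=h\pm r$. Then

$$
q_1+q_2=4\cos r\cos^3h,\qquad q_2-q_1=4\sin r\sin^3h,\qquad q_3=1+\cos^2r-3\sin^2h . \tag{3.4}
$$

Near the corner $(r,h)=(\pi/2,0)$, the functions $\xi=q_1+q_2$ and $\eta=(q_2-q_1)^{1/3}$ are smooth coordinates. The branch is the region $|\eta|^3<\xi$, so $y=\ln(q_1/q_2)$ takes all real values for each small $\xi>0$. We find

$$
d\mu\propto\left|1-\left(\xi\partial_\xi+\tfrac13\eta\partial_\eta\right)\ln q_3\right|\frac{d\xi\,dy}{\xi}=(1+o(1))\,\frac{d\xi\,dy}{\xi},\qquad S=2q_3\cosh y+\frac{q_1q_2}{q_3}.
$$

The distance $\Delta$ to the nearest corner is $O(\xi^{1/3})$. For all $c,\epsilon>0$ it follows that

$$
\int_{\text{near }C_i}e^{-cS}\,d\mu=\infty,\qquad \int_{\text{lower}}e^{-cS}\Delta^\epsilon\,d\mu<\infty . \tag{3.5}
$$

A smooth $\psi$ thus gives a normalizable distribution on the lower branch exactly if it vanishes at the corners.

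The matrix $Z_i(C_l)$ has diagonal entries $e^{-3\nu}$ and all other entries 1. Its determinant $(1-e^{-3\nu})^2(2+e^{-3\nu})$ never vanishes. We arrive at:

**Result 3.** *For every $\hbar>0$ and $\Lambda<0$, a regular state is normalizable on the lower branch if and only if*

$$
f_1(2\nu)=f_2(2\nu)=f_3(2\nu)=0 . \tag{3.6}
$$

*The states of $\mathcal V$ normalizable on both branches form a space $\mathcal N$ of dimension four. Each combination of $W,L_1,L_2,L_3$ is completed to an element of $\mathcal N$ by exactly one combination of the $Z_i$.*

The permutation symmetric states in $\mathcal N$ form a two dimensional subspace. One of them is

$$
\psi=W-\frac{W(C_3)}{2+e^{-3\nu}}\,(Z_1+Z_2+Z_3),\qquad W(C_3)=\int_{-\infty}^\infty\frac{e^{-\nu t^2}\cos2\nu t}{\sqrt{1+t^2}}\,dt . \tag{3.7}
$$

### B. The semi-classical limit

We now let $\nu\to\infty$. Below, $C$, $c$ and $\gamma$ denote positive constants which may change from line to line. They depend neither on $\nu$ nor on the state.

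First we need a sharp bound for $W$ on the lower branch. With $z_0=-b_3$, eq. (3.4) gives $3z_0+2q_3=\cos2r$ and

$$
E_3(z)=z^2+2q_3z-\cos^2r\,\frac{(1-z_0)^3}{1-z}-\sin^2r\,\frac{(1+z_0)^3}{1+z}.
$$

For $|z_0|<1$ one reads off $E_3'(z_0)=E_3''(z_0)=0$ and

$$
E_3(z_0)=-1+6z_0(z_0+q_3)=-1-6b_1b_2b_3,
$$

$$
\Re E_3(z_0+\mathrm it)-E_3(z_0)=-t^4\left[\frac{\cos^2r}{(1-z_0)^2+t^2}+\frac{\sin^2r}{(1+z_0)^2+t^2}\right]\le-\frac{t^4}{4+t^2}.
$$

Taking $x=z_0$ in (2.8) and using $|1-z^2|\ge|t|$, we get

$$
|W|\le C\,e^{-\nu(1+6b_1b_2b_3)} . \tag{3.8}
$$

By continuity this holds on the whole closed branch. In particular $|W(C_i)|\le Ce^{-\nu}$.

The exponents which govern $e^{-\varphi}W$ and $e^{-\varphi}Z_i$ are thus

$$
G_0=S+1+6b_1b_2b_3,\qquad G_i=S+3q_i^2 .
$$

Define the three points

$$
P_i:\qquad q_i=\tfrac15,\qquad q_j=q_k=\tfrac45\sqrt{\tfrac25}. \tag{3.9}
$$

They are the points (2.19) of [II], where the semi-classical trajectory is tangent to the caustic and shrinks to a point. Appendix A proves that on the lower branch

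$$
G_0\ge\tfrac{11}5,\qquad G_i\ge\tfrac95 . \tag{3.10}
$$

Equality holds for $G_0$ just at $P_1,P_2,P_3$, and for $G_i$ just at $P_i$. Outside any neighborhood of these points there is a positive gap.

Consider an arbitrary non-zero element of $\mathcal N$, and define its size $M$:

$$
\psi=c_0W+\sum_ic_iZ_i+\sum_il_iL_i,\qquad M=\max\left\{|c_0|e^{-11\nu/5},\ |c_i|e^{-9\nu/5}\right\}.
$$

To estimate the $l_i$, we evaluate $L_i$ at the corners with $x=-\sqrt2$. At $C_i$ we have $\Re E_i\le-t^2$, so $|L_i(C_i)|\le C$. At the other two corners $E_i=z^2+1/(z^2-1)$. There $\Re E_i\le3-t^2$, and $t=0$ is a saddle-point with $E_i=3$ and $E_i''=16$. Hence

$$
L_i(C_j)=L_i(C_k)\sim\sqrt{\pi/8\nu}\;e^{3\nu}.
$$

For large $\nu$ the matrix of corner values therefore has an inverse of order $\sqrt\nu\,e^{-3\nu}$. So (3.6) determines the $l_i$, with

$$
|l_i|\le C\sqrt\nu\,M\,e^{-6\nu/5}. \tag{3.11}
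$$

In particular $M>0$. Setting $c_1=c_2=c_3=0$ recovers the single state of [II].

*Mass away from the $P_i$.* Let $U$ be any neighborhood of the three points. By (2.10), (3.3) and (3.11), the upper branch contributes at most $CM^2e^{-\gamma\nu}$ to $\int|\Psi|^2d\mu$. On the lower branch

$$
|\Psi|\le C\sqrt\nu\,M\sum_g e^{-\nu g},\qquad g\in\left\{G_0-\tfrac{11}5,\ \ G_i-\tfrac95,\ \ S-2\rho_i+\tfrac15\right\}. \tag{3.12}
$$

Outside $U$ each $g$ has a positive lower bound, and $g-S$ is bounded. Writing $e^{-\nu g}=e^{-(\nu-1)g}e^{-g}$, we obtain there

$$
|\Psi|\le CMe^{-\gamma\nu}e^{-S}.
$$

This is not yet integrable at the corners. However, (2.8) with fixed contours gives $|\nabla_q\psi|\le Me^{C\nu}$ on bounded sets. Since $\psi(C_i)=0$, we also have

$$
|\Psi|\le Me^{C\nu}\Delta\,e^{-S}.
$$

Multiply these two bounds with the powers $1-\epsilon$ and $\epsilon$, for small fixed $\epsilon$. Then (3.5) yields, for both branches together,

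$$
\int_{\text{outside }U}|\Psi|^2d\mu\le CM^2e^{-\gamma\nu}. \tag{3.13}
$$

*Total mass.* It remains to exclude that the peaks cancel. After permuting the axes we may assume that $M$ is attained by $c_0$ or $c_3$. At $P_3$ we have $z_0=\frac15$ and $E_3'''(z_0)=-\frac{15}2$. Bending the contour near $z_0$ into the valleys $\arg(z-z_0)=\pm2\pi/3$ gives the standard result for a cubic saddle-point,

$$
W=\nu^{-1/3}e^{\nu E_3(z_0)}\,(w+o(1)),\qquad w=\frac{\sqrt3\,\Gamma(4/3)}{\sqrt{1-z_0^2}}\left|\frac6{E_3'''(z_0)}\right|^{1/3}.
$$

This holds uniformly on the caustic near $P_3$. There $\Psi/M=T_0+T_3+O(e^{-\gamma\nu})$, with

$$
T_0=\hat c_0\,\nu^{-1/3}(w+o(1))\,e^{-\nu(G_0-11/5)},\qquad T_3=\hat c_3\,e^{-\nu(G_3-9/5)},\qquad \max(|\hat c_0|,|\hat c_3|)=1 .
$$

The difference $G_0-G_3=1-6z_0(z_0+q_3)-3q_3^2$ is not constant on any neighborhood of $P_3$. Given a small $\epsilon>0$, we can therefore choose two closed discs with these properties:

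- On both, $G_0-\frac{11}5<\epsilon$ and $G_3-\frac95<\epsilon$.
- The ranges of $G_0-G_3$ on the two discs are disjoint.

The discs have positive measure, because the Jacobian of $t\mapsto\beta_\pm$ is analytic and not identically zero.

If $\hat c_0\hat c_3\neq0$, the values of $\ln|T_0/T_3|$ on the two discs are separated by a gap growing linearly with $\nu$. For large $\nu$, the ratio $|T_0/T_3|$ thus avoids the interval $[\frac12,2]$ on at least one disc. On that disc $|\Psi|\ge cM\nu^{-1/3}e^{-\epsilon\nu}$. The same bound is immediate if $\hat c_0\hat c_3=0$. Choosing $\epsilon$ small compared with the $\gamma$ of (3.13), we conclude:

**Result 4.** *For every neighborhood $U$ of $P_1,P_2,P_3$ there are $C,\gamma,\nu_0>0$ such that, for all $\nu>\nu_0$ and all non-zero states in $\mathcal N$,*

$$
\frac{\int_{\text{caustic}\setminus U}|\Psi|^2d\mu}{\int_{\text{caustic}}|\Psi|^2d\mu}\le C\,e^{-\gamma\nu}. \tag{3.14}
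$$

Regularity and normalizability on the lower branch alone do not force this behavior. Let $\psi_m$ be the state with $f_3=\sigma^m$ and $f_1=f_2=0$. Then $\psi_m-(2\nu)^{m-1}\psi_1$ satisfies (3.6). Fix $\nu$ and take $m$ large. Eq. (2.4) with $s=3\nu$ gives $v_N\le(3\nu)^m$. Hence $\psi_m\le6(3\nu)^m$ in the region $\sum q_i<\frac54$, which contains the $P_i$. On the open part of the lower branch where $q_3>\frac74$, eq. (2.6) gives $\psi_m\ge(7\nu/2)^m$. For $m\to\infty$ the fraction of the lower-branch distribution near the $P_i$ therefore tends to zero.

## IV. CONCLUSION

The five Chern-Simons states belong to an infinite dimensional space of equally regular exact solutions, which is parametrized by three functions of one variable. Eight independent states are available in closed form. Normalizability on the lower caustic amounts to the three conditions (3.6). Among the closed-form states, normalizability on the full caustic leaves four dimensions. It therefore does not single out one solution of the Wheeler-DeWitt equation, even if permutation symmetry is imposed.

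The semi-classical prediction of [II] nevertheless survives, and is now proved for the whole four dimensional space. No choice of coefficients, even an $\hbar$-dependent one, moves the distribution away from the points (3.9). The physical reading of this fact rests, as in [II], on interpreting $|\Psi|^2$ on the caustic as a probability. We have not decided whether regular states outside $\mathcal V$ can be normalizable on the upper branch.

## APPENDIX A: MINIMA ON THE LOWER CAUSTIC

We prove (3.10). By (3.2), at most one $b_i$ is negative.

Suppose none is. Then $q_i\ge b_i$, and (3.1) gives $\sum q_i^2\ge1$. By (2.5), $G_i\ge2\rho_i+3q_i^2\ge2$. Also $G_0\ge1+2\max_i\rho_i\ge1+2\sqrt{2/3}>\frac{11}5$.

By symmetry it remains to consider $b_3=-z<0$. Write $q=q_3$. By (3.2) this is the smallest of the $q_i$, so $G_1,G_2\ge G_3$, strictly so at $P_3$. From (3.4) we find

$$
\delta:=1-3z-2q=2\sin^2r\ge0,\qquad B:=(q_1-q_2)^2=(1+z)^3\delta,
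$$

$$
X:=\frac{q_1q_2}{q}=1+3z^2+\frac{4z^3}q,\qquad S=2q+X+\frac BX .
$$

Note that $B\le(1+z)^3(1-3z)\le1\le X$. The point $P_3$ is $z=q=\frac15$.

For $G_0=S+1-6z(z+q)$, expansion verifies the identity

$$
G_0-\frac{11}5=\frac{4(z-q)^2(5z+4q)}{5q}+\delta\left[2q+\frac\delta5-\frac25+\frac{(1+z)^3}X\right]. \tag{A1}
$$

If $X\le\frac52$ the bracket is positive, so $G_0\ge\frac{11}5$ with equality only at $P_3$. If $X>\frac52$ then $G_0>\frac52$, since $6z(z+q)\le3z(1-z)<1$.

For $G_3$ we write

$$
G_3=1+H+\frac BX,\qquad H=2q+3q^2+3z^2+\frac{4z^3}q .
$$

The function $H$ is strictly convex for $z,q>0$. Its tangent plane at $P_3$ is $\frac45-\frac65\delta$. Put $Y=\frac56(1+z)^3$, and note that $X+B/X$ increases with $X$ for $X\ge1$. Three cases cover all possibilities.

1. If $X\le Y$, then $B/X\ge\frac65\delta$. Hence $G_3\ge\frac95$, with equality only at $P_3$.
2. If $z<\frac1{15}$, then $G_3\ge2q+1+B\ge2q+1+\delta=2-3z>\frac95$.
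3. If $z\ge\frac1{15}$ and $X>Y$, then $Y\ge1$ and we may replace $X$ by $Y$:
$$
G_3\ge\left(Y-\tfrac{18}5z\right)+\tfrac65+\left(3q^2-\tfrac25q\right)\ge\tfrac{18}{25}+\tfrac65-\tfrac1{75}>\tfrac95 .
$$

At the boundary of the branch $S\to\infty$, except at the corners. There $\liminf S\ge2$ and $b_1b_2b_3\to0$. Compactness of the closure now gives the gaps claimed after (3.10).

## APPENDIX B: THE KLEIN-GORDON PRODUCT

Here $\Lambda$ may have either sign. With $u_i=\ln\sigma_i$ and $\tau=\sigma_1\sigma_2\sigma_3$, eq. (2.2) takes the form

$$
\sum_{i\ne l}\partial_{u_i}\left(e^{-2\varphi}\partial_{u_l}\psi\right)=-3\lambda\tau e^{-2\varphi}\psi .
$$

For regular states $\psi,\chi$ with axis data $f_i,g_i$, put $h_i=\bar\psi\,\partial_i\chi-\chi\,\partial_i\bar\psi$. The current $J^i=e^{-2\varphi}(\sigma_jh_j+\sigma_kh_k)$ is then conserved in $u$-space. On a surface of constant $\alpha$, its flux element divided by $4\sqrt3\,\mathrm i$ is the usual Klein-Gordon density. For $\chi=\psi$ this is $\Im(\bar\Psi\partial_\alpha\Psi)\,d\beta_+d\beta_-$.

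The spacelike surfaces $\sum\sigma_i=s$ foliate minisuperspace. Let $\langle\psi,\chi\rangle_s$ be the flux through one of them, with the same normalization. It converges absolutely, because its density with respect to $d\sigma_1d\sigma_2$ is bounded by $C\sum_ie^{-2\varphi}/\sigma_i\le C\tau^{-1/2}$.

By Gauss' theorem, this flux is the limit for $\epsilon\to0$ of the flux through the surface $\tau=\epsilon$, $\sum\sigma_i\le s$. The latter is $2\sum_i\int e^{-2\varphi}\sigma_ih_i\,du_1du_2$. In terms of $\sigma_3$ and $y=u_1-u_2$, its third term is

$$
\int d\sigma_3\,dy\ h_3\,\exp\left[-2\sigma_3\cosh y-\epsilon/\sigma_3^2\right].
$$

Here $h_3$ is bounded, and $\sigma_1,\sigma_2\to0$ at fixed $\sigma_3$ and $y$. Dominated convergence and $\int e^{-2\sigma\cosh y}dy=2K_0(2\sigma)$ give

$$
\langle\psi,\chi\rangle_s=\frac1{2\sqrt3\,\mathrm i}\sum_i\int_0^sK_0(2\sigma)\left(\bar f_i\,g_i'-g_i\,\bar f_i'\right)d\sigma . \tag{B1}
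$$

In terms of the axis data the product does not depend on $\Lambda$. Let $\psi_{i,m}$, $m\ge1$, have the datum $\sigma^m$ on axis $i$ and zero on the other two. Then

$$
\lim_{s\to\infty}\langle\psi_{i,m},\psi_{l,n}\rangle_s=\delta_{il}\,\frac{n-m}{8\sqrt3\,\mathrm i}\ \Gamma\!\left(\frac{m+n}2\right)^2 . \tag{B2}
$$

## APPENDIX C: A STATE OF THE NON-DIAGONAL MODEL

If the gauge is fixed after quantization, $Q_i$ in (2.2) acquires the extra term $(\sigma_j\partial_k-\sigma_k\partial_j)/(\sigma_j^2-\sigma_k^2)$; see eqs. (3.17) and (3.18) of [4]. States must then be invariant under permutations of the $\sigma_i$ and under sign changes of two of them. Two Chern-Simons states meet these requirements [4].

A third solution with these symmetries is

$$
\psi=\int_{S^2}d^2n\ \exp\left[\frac{3\lambda}4\sum_i\sigma_i^2n_i^2\right]. \tag{C1}
$$

Denote integrals with this weight by $\langle\cdot\rangle$. Integration by parts with $n_j\partial_{n_k}-n_k\partial_{n_j}$ gives

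$$
\langle n_j^2-n_k^2\rangle=\tfrac32\lambda\,(\sigma_j^2-\sigma_k^2)\,\langle n_j^2n_k^2\rangle .
$$

The extra term therefore cancels $\partial_j\partial_k\psi$, leaving $Q_i\psi=\frac\lambda2\sigma_i\langle1-3n_i^2\rangle$. These functions are not identically zero, so (C1) is not a Chern-Simons state. But $\sum_i\sigma_j\sigma_kQ_i\psi=0$, because $\sum_in_i^2=1$.
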